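\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\id}{\mathrm{id}}

\title{Isomorphism of 4-tensors in expected polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Two tensors in $\F_q^{n_1}\otimes\dots\otimes\F_q^{n_d}$ are called
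{\em isomorphic} if they lie in the same orbit of the group
$\GL_{n_1}(\F_q)\times\dots\times\GL_{n_d}(\F_q)$. For $d=2$, one
decides this by comparing ranks. For $d\geq3$, no polynomial-time
algorithm is known. J.~Grochow and Y.~Qiao \cite{GQ} showed that the
problems for all fixed $d\geq3$ are equivalent to each other and to
many other isomorphism problems in algebra. They are at least as hard
as graph isomorphism.

For graphs, random inputs are easy. L.~Babai, P.~Erd\H{o}s and
S.~Selkow \cite{BES} gave a fast test that works for almost all graphs,
and L.~Babai and L.~Ku\v{c}era \cite{BK} gave one that works for all
graphs and is fast on average. Random tensors, on the other hand, were
thought to be hard enough to serve as a basis for cryptography
\cite{JQSY}. The analog of \cite{BES} found by Y.~Li and Y.~Qiao
\cite{LQ} for spaces of alternating $n\times n$ matrices takes time
$q^{O(n)}$. For $3$-tensors, a bound of this form has now been obtained
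in the worst case \cite{Gr}.

Recently, T.~Li, Y.~Li, Y.~Qiao, D.~Tao and Y.~Wang \cite{LLQTW} found
average-case polynomial-time algorithms for several problems of this
class. For tensors in $(\F_q^n)^{\otimes4}$, their algorithm works on a
fraction $1/\mathrm{poly}(q)$ of the inputs. They ask whether the
fraction can be raised to $1/\Theta(q)$ \cite[Problem 1.7]{LLQTW}.

\medskip

The purpose of this paper is to answer the question, and to show that
in fact, $4$-tensors behave like graphs in the theorem of Babai and
Ku\v{c}era. We give a deterministic algorithm that decides isomorphism
of {\em any} two tensors $T,T'\in(\F_q^n)^{\otimes4}$. If $n$ exceeds an
absolute constant, $T$ is uniformly random and $T'$ is arbitrary, then
its expected running time is polynomial in $n$ and $\log q$ (this is
Theorem~\ref{main.thm}). By stopping it early, one solves the problem in
polynomial time for a fraction $1-n^{-k}$ of all $T$, for any fixed $k$
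and over every finite field. In particular, the action of
$\GL_n(\F_q)^4$ on $4$-tensors, with a uniformly random base point, is
not even weakly one-way.

The idea is simple. For the orthogonal or the unitary group, one can
contract a tensor with itself and obtain an operator on each factor
(see \cite{CEMQ} for the average case in that setting). For the general
linear group this is impossible, since all the indices of a tensor are
of the same kind. But a $4$-tensor is also a square matrix of size
$n^2$, and the inverse matrix is a tensor in the {\em dual} spaces. If
there is no inverse, the product of a left and a right null vector
serves instead. Contracting several copies of the two tensors along a
suitable graph, we get a few $n\times n$ matrices that any isomorphism
has to respect, and this is a system of linear equations. The work lies
in showing that the matrices are random enough, even over $\F_2$. The
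errors must be smaller than $q^{-2n^2}$, so that we can afford an
exhaustive search in the exceptional cases.

Several ingredients are known. Inverting the middle flattening is the
classical construction of the dual of a form of even degree, see
\cite{Do}. Kernels of degenerate matrices were used as starting points
for an isomorphism search in \cite{BFV}. Our character sums are
estimated by means of the bias of multilinear forms, as in the work of
W.~T.~Gowers and J.~Wolf \cite{GW} and S.~Lovett \cite{Lo}. The last step
of the algorithm is the module isomorphism test of \cite{CIK},
\cite{BL}.

Let us also say what we do not prove. Problem~1.8 of \cite{LLQTW} asks
for an algorithm that works on a fraction $1/\mathrm{poly}(q)$ of the
$4$-tensors of an arbitrary format. We obtain a fraction larger than
$1/4$ when the four dimensions are comparable and $n_1n_2=n_3n_4$
(Theorem~\ref{format.thm}), but the general format remains open. We say
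nothing about random $3$-tensors, since the reductions of \cite{GQ} do
not preserve the uniform distribution. Finally, our estimates are
asymptotic, and the lower bound on $n$ that they require is very large.

\medskip

The text has four sections. Section~\ref{pr.sec} collects standard facts
about character sums, centralizers and modules. In
Section~\ref{cov.sec}, we construct the dual tensors and the matrices
obtained from them. Section~\ref{eq.sec} is the technical core: it shows
that these matrices are equidistributed. In Section~\ref{alg.sec}, we
deduce that the linear systems have few solutions, and assemble the
algorithm.

\section{Preliminaries.}\label{pr.sec}

\subsection{Bias.}

All vector spaces are finite-dimensional over $\F_q$, and all random
choices are uniform. Fix a non-trivial additive character $\psi$ of
$\F_q$. Let $c$ be a random variable with values in a vector space, and
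let $L$ be a space of linear functionals such that
$|\E\,\psi(l(c))|\leq\varepsilon$ for all non-zero $l\in L$. Averaging
over $L$, we get
\begin{equation}\label{fourier}
\Pr\bigl[\,l(c)=0\text{ for all }l\in L\,\bigr]\leq
q^{-\dim L}+\varepsilon .
\end{equation}

The {\em bias} of a multilinear form $h(x_1,\dots,x_j)$ is
$\bias(h)=\E\,\psi(h)$. For any $i$, this is the probability that $h$
vanishes identically in $x_i$ when the other arguments are chosen at
random. In particular, $\bias(h)\geq0$. The following properties are
well known, see \cite{GW}, \cite{Lo}.

\begin{lemma}\label{bias.le}
Let $h(x_1,\dots,x_j)$ be a multilinear form, $j\geq2$.
\begin{enumerate}
\item The bias of a sum of forms in disjoint sets of variables is the
  product of their biases.
\item If $h'$ is obtained from $h$ by a linear substitution in each
  argument, then $\bias(h)\leq\bias(h')$.
\item If $h'$ is obtained by restricting each argument to a subspace of
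  codimension at most $c$, then $\bias(h')\leq q^{jc}\bias(h)$.
\item If $f(x_1,\dots,x_j)$ is a polynomial of total degree at most $j$,
  and $h$ is its part that has degree $1$ in each vector $x_i$, then
  $|\E\,\psi(f)|^{2^j}\leq\bias(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is clear. For (ii) and (iii), treat one argument at a time. A
functional that vanishes identically still does so after a substitution,
and this gives (ii). Next, $\bias(h)$ is the average over $x_1$ of the
non-negative numbers $\bias(h(x_1,-))$. Discarding the $x_1$ outside a
subspace gives (iii). For (iv), apply the Cauchy--Schwarz inequality
once in each argument. This bounds $|\E\,\psi(f)|^{2^j}$ by the average
of $\psi$ of the alternating sum of the values
$f(x_1^{\omega_1},\dots,x_j^{\omega_j})$, $\omega\in\{0,1\}^j$, where
the $2j$ vectors $x_i^0$, $x_i^1$ are independent. Every monomial of
$f-h$ misses one of the arguments, so that the alternating sum is
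$h(x_1^1-x_1^0,\dots,x_j^1-x_j^0)$.
\end{proof}

Since $\prod_{i\geq1}(1-q^{-i})>0.28$, more than a quarter of the
square matrices of any size are invertible, and $\F_q^m$ has at most
$4q^{c(m-c)}$ subspaces of dimension $c$. Therefore for a random
$m\times m$ matrix $t$ and any $c\geq0$, we have
\begin{equation}\label{corank}
\Pr[\dim\ker t\geq c]\leq4q^{-c^2}.
\end{equation}
If a product of at most three such matrices vanishes, then one of them
has a kernel of dimension at least $m/3$. Thus on $m\times m$ matrices,
\begin{equation}\label{trace}
\bias\bigl(\tr(t_1\cdots t_j)\bigr)\leq12\,q^{-m^2/9},\qquad j=2,3,4.
\end{equation}

\subsection{Centralizers.}

For $n\times n$ matrices $x$, $y$, denote by $\gamma(x,y)$ the
codimension of the space of matrices $c$ such that $xc=cy$, and let
$\gamma(x)=\gamma(x,x)$.

\begin{lemma}\label{cent.le}
\begin{enumerate}
\item We have
  $\gamma(x,y)=\gamma(y,x)\geq\frac12(\gamma(x)+\gamma(y))$.
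\item If $n\geq22$, then the sum of $q^{-3\gamma(x)/2}$ over all
  non-scalar matrices $x$ is at most $2q^{10-n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_{\mu,i}(x)$ be the number of Jordan blocks of $x$ of size at
least $i$ with eigenvalue $\mu\in\overline{\F}_q$. Then
$n^2-\gamma(x,y)=\sum_{\mu,i}j_{\mu,i}(x)j_{\mu,i}(y)$, and (i) follows.

For (ii), let $m_1,\dots,m_h\geq1$ be the degrees of the invariant
factors of $x$, and let $t=n-h=\sum(m_i-1)$. If $x$ is not scalar, then
$t\geq1$. The centralizer of $x$ has dimension
$\sum_{i,j}\min(m_i,m_j)\leq nh$, so that $\gamma(x)\geq nt$.

The invariant factors of degree at least $2$ have total degree at most
$2t$, and the other ones are all equal to one linear polynomial. Hence
there are at most $2^tq^{2t+1}$ conjugacy classes with a given $t$.
Moreover, $x$ has at most $2t+1$ distinct elementary divisors. The
quotient of its centralizer by the radical is a product of matrix
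algebras over finite fields, one for each of these divisors. Thus the
invertible elements form a fraction at least $4^{-2t-1}$ of the
centralizer, and the class of $x$ has at most $4^{2t+1}q^{\gamma(x)}$
elements. Our sum is then at most
$$
\sum_{t\geq1}2^t4^{2t+1}q^{2t+1}q^{-nt/2}\leq
\sum_{t\geq1}q^{(10-n/2)t}\leq2q^{10-n/2}.
$$
This proves the claim.
\end{proof}

\subsection{Modules.}\label{mod.subs}

We assume that $\F_q$ is given with its arithmetic, and ``polynomial
time'' means time polynomial in $\log q$ and the dimensions. We need
one algorithmic result.

\begin{theorem}[\cite{CIK}, \cite{BL}]\label{mod.thm}
There is a deterministic polynomial-time algorithm that, given two
tuples of square matrices $(x_i)$, $(x'_i)$ over $\F_q$, finds an
invertible matrix $g$ such that $gx_ig^{-1}=x_i'$ for all $i$, or
reports that there is none.
\end{theorem}

The same then holds for the equations $gx_ih^{-1}=x_i'$, where
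$x_i,x_i':E_1\to E_2$ are linear maps and $g$, $h$ are invertible.
Indeed, treat the maps as operators on $E_1\oplus E_2$, and add the
projection onto $E_1$ to both tuples.

\section{Companions and covariants.}\label{cov.sec}

\subsection{Companions.}

Let $U$, $V$, $W$, $Z$ be vector spaces of dimensions $n_1,\dots,n_4$.
Denote $A=U\otimes V$, $B=W\otimes Z$, and assume throughout that
$\dim A=\dim B=N$. We let $G=\GL(U)\times\GL(V)\times\GL(W)\times\GL(Z)$,
and we write its elements as $g=(g_1,g_2,g_3,g_4)$.

A tensor $T\in A\otimes B$ is an $N\times N$ matrix. After we choose
bases in $U$ and $V$, it has rows $T_{uv}\in B$. Similarly, a tensor
$S\in A^*\otimes B^*$ has rows $S^{uv}\in B^*$.

\begin{defn}
If the matrix $T$ is invertible, then its {\em companion} is the tensor
$S\in A^*\otimes B^*$ whose rows form the basis dual to the rows of $T$.
If $T$ is singular, then a {\em companion} of $T$ is any tensor
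$S=\kappa\otimes\lambda$, where $\kappa\in A^*$ and $\lambda\in B^*$ are
non-zero, and the contractions $\kappa T\in B$, $T\lambda\in A$ vanish.
\end{defn}

The definition does not depend on the bases: if $S$ is a companion of
$T$ and $g\in G$, then $gS$ is a companion of $gT$. The number
$\nu(T)\geq1$ of companions depends only on the rank of $T$, and they
can be listed in polynomial time per companion.

For fixed non-zero $\kappa$, $\lambda$, the conditions $\kappa T=0$,
$T\lambda=0$ define a subspace of codimension $2N-1$. Therefore for a
random $T$,
\begin{equation}\label{nu}
\E\,\nu(T)\leq1+\frac{(q^N-1)^2}{q-1}\,q^{1-2N}\leq3 .
\end{equation}

\subsection{Covariants.}

Assume first that $T$ is invertible, with companion $S$. Define two
$4$-linear forms on $B\times B^*\times B\times B^*$ by
\begin{align*}
\Phi_1(t,s,t',s')&=\sum t_{wz}\,s^{w'z}\,t'_{w'z'}\,s'^{\,wz'},\\
\Phi_2(t,s,t',s')&=\sum t_{wz}\,s^{wz'}\,t'_{w'z'}\,s'^{\,w'z}
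=\Phi_1(t,s',t',s),
\end{align*}
where the sums are over all the indices. For $\alpha=1,2$ and
$R\in A\otimes B$, let
$$
D_\alpha(R)=\sum_{u,v,u',v'}
\Phi_\alpha\bigl(R_{uv},S^{u'v},T_{u'v'},S^{uv'}\bigr).
$$
Define operators $a_\alpha\in\End(U)$, $b_\alpha\in\End(V)$ by
\begin{equation}\label{ab}
\tr(\Lambda a_\alpha)=D_\alpha((\Lambda\otimes\id)T),\qquad
\tr(\Lambda' b_\alpha)=D_\alpha((\id\otimes\Lambda')T)
\end{equation}
for all $\Lambda\in\End(U)$, $\Lambda'\in\End(V)$. Interchanging $W$ and
$Z$ interchanges the two values of $\alpha$, while interchanging $U$ and
$V$ interchanges $a_\alpha$ and $b_{3-\alpha}$.

Now let $T$ be singular, with a companion $\kappa\otimes\lambda$. Treat
$\kappa$ and $\lambda$ as maps $U\to V^*$ and $W\to Z^*$, and identify
$A=\Hom(V^*,U)$, $B=\Hom(Z^*,W)$. For $j=2,3$, define a multilinear map
$\mathbf{c}_j:(A\otimes B)^j\to A$ by
\begin{equation}\label{c.def}
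\mathbf{c}_j(x_1\otimes t_1,\dots,x_j\otimes t_j)=
\tr(t_1\lambda\cdots t_j\lambda)\cdot x_1\kappa x_2\cdots\kappa x_j ,
\end{equation}
and let $c_j=\mathbf{c}_j(T,\dots,T)\in\Hom(V^*,U)$.

In all these formulas, a space is only ever contracted with its dual.
Therefore the constructions commute with the action of $G$.

\subsection{Matching.}

Let $T$, $T'$ be tensors of the same rank, with companions $S$, $S'$,
and mark the covariants of the second pair by primes. In the invertible
case, consider the spaces
\begin{equation}\label{lin.inv}
\begin{aligned}
H_U&=\{x\in\End(U)\mid xa_\alpha=a'_\alpha x,\ \alpha=1,2\},\\
H_V&=\{y\in\End(V)\mid yb_\alpha=b'_\alpha y,\ \alpha=1,2\}.
\end{aligned}
\end{equation}
In the singular case, write $S=\kappa\otimes\lambda$,
$S'=\kappa'\otimes\lambda'$ in any way, and consider the space
\begin{equation}\label{lin.sing}
H=\{(x,y)\in\End(U)\times\End(V^*)\mid
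y\kappa=\kappa'x,\ xc_j=c'_jy,\ j=2,3\}.
\end{equation}

\begin{defn}
The {\em cost} $w(T,S)$ is the number $q^{-2}|H_U||H_V|$ in the
invertible case, and $q^{-1}|H|$ in the singular case, where the spaces
are formed with the primed data equal to the unprimed data.
\end{defn}

Changing the factorization of $S$ only rescales $\kappa$, $c_2$, $c_3$,
so that the cost is well-defined. It can be computed in polynomial time.
Since scalars solve the equations, it is a positive integer.

\begin{lemma}\label{match.le}
In time $w(T,S)$ times a polynomial, one can either find an isomorphism
from $T$ to $T'$, or establish that no $g\in G$ satisfies $gT=T'$,
$gS=S'$.
\end{lemma}

\begin{proof}
Suppose that such a $g$ exists. In the invertible case, we have
$g_1\in H_U$ and $g_2\in H_V$. In the singular case, replacing
$(g_1,g_3)$ with $(sg_1,s^{-1}g_3)$ for some $s\in\F_q^\times$, we may
assume that $g\kappa=\kappa'$ and $g\lambda=\lambda'$. Then
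$(g_1,(g_2^*)^{-1})\in H$. In either case, composition with this
invertible solution shows that the spaces have the same dimensions as
those in the definition of $w(T,S)$.

Thus we solve the linear equations, and stop if the dimensions are
different. Otherwise, we list all pairs of lines in $H_U$ and $H_V$,
respectively all lines in $H$. There are at most $4w(T,S)$ of them. We
pick a generator of each line and discard the non-invertible ones. This
gives a list of pairs that contains $(g_1,g_2)$ up to two scalar
factors, and these can be absorbed into $g_3$.

For each pair on the list, let $T''=(g_1\otimes g_2)T$. It remains to
look for $g_3$, $g_4$ such that $g_3T''_{uv}g_4^*=T'_{uv}$ for all $u$,
$v$. This takes polynomial time by Subsection~\ref{mod.subs}.
\end{proof}

\section{Equidistribution.}\label{eq.sec}

In this section and the next one, the lower bounds on $n$ never depend
on $q$.

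\subsection{The singular case.}

Here the covariants are polynomials in $T$, and the argument is short.

\begin{prop}\label{sing.prop}
For any integer $K\geq1$, the following holds for all sufficiently large
$n$. Let $n_1=\dots=n_4=n$, and fix $\kappa$, $\lambda$ of rank at least
$n/30$. Let $T$ be random subject to $\kappa T=0$, $T\lambda=0$. Let
$\Lambda_2,\Lambda_3\in A^*$ be functionals, not both zero, such that
neither is a non-zero multiple of $\kappa$. Then
$$
\bigl|\E\,\psi(\Lambda_2(c_2)+\Lambda_3(c_3))\bigr|\leq q^{-Kn^2}.
$$
\end{prop}

\begin{proof}
Denote $f(T)=\Lambda_2(c_2)+\Lambda_3(c_3)$. Let $j$ be the largest index
such that $\Lambda=\Lambda_j$ is non-zero. The multilinear part of
$f(T_1+\dots+T_j)$ is
$$
h(T_1,\dots,T_j)=\sum_{\pi}
\Lambda\bigl(\mathbf{c}_j(T_{\pi(1)},\dots,T_{\pi(j)})\bigr),
$$
where $\pi$ runs over all permutations. Treat $h$ as a form on the whole
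of $A\otimes B$. Since $T$ ranges over a subspace of codimension less
than $2n^2$, Lemma~\ref{bias.le}~(iii),(iv) gives
$|\E\,\psi(f)|^8\leq q^{6n^2}\bias(h)$.

There exist $u_0\in U$, $v_0\in V$ such that $\kappa(u_0,v_0)=0$ and
$\Lambda(u_0,v_0)=1$. Indeed, otherwise $\Lambda(u,-)$ is a multiple of
$\kappa(u,-)$ for every $u$. Then $\Lambda$ is the composition of
$\kappa$ with an operator on the image of $\kappa$ that preserves every
line. Such an operator is scalar, contrary to the assumption.

Fix an integer $k$, and let $n\geq30(2k+2)$. After we restrict $\kappa$
to the vectors orthogonal to $u_0$ and $v_0$, its rank is still at least
$2k$. Thus we can choose $u_a\in U$, $v_a\in V$, $1\leq a\leq2k$, so that
for $0\leq a,b\leq2k$, the value $\kappa(u_a,v_b)$ is $1$ if $a=b\geq1$,
and $0$ otherwise. For $1\leq a\leq k$, let
\begin{align*}
&x_1^a=u_0\otimes v_a,\quad x_2^a=u_a\otimes v_0&&\text{if }j=2,\\
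&x_1^a=u_0\otimes v_a,\quad x_2^a=u_a\otimes v_{k+a},\quad
x_3^a=u_{k+a}\otimes v_0&&\text{if }j=3.
\end{align*}
We have $(u\otimes v)\kappa(u'\otimes v')=\kappa(u',v)\,u\otimes v'$, so
that $x_i^a\kappa x_l^b=0$ unless $l=i+1$ and $a=b$. Substitute
$T_i=\sum_ax_i^a\otimes t_i^a$ with $t_i^a\in B$. Then only the identity
permutation contributes to $h$, and $h$ becomes
$$
\sum_{a=1}^k\tr(t_1^a\lambda\cdots t_j^a\lambda).
$$
In suitable bases, $\lambda$ is an identity block of size $r\geq n/30$
padded with zeros. Restrict all the $t_i^a$ to this block. By
Lemma~\ref{bias.le}~(i),(ii) and \eqref{trace}, we get
$$
|\E\,\psi(f)|^8\leq q^{6n^2}\bigl(12\,q^{-n^2/8100}\bigr)^k .
$$
It remains to take $k=9000(8K+6)$.
\end{proof}

\subsection{The invertible case.}

Now the covariants involve the inverse matrix, and we proceed in two
stages. First we move $T$ by row operations that act linearly on both
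$T$ and $S$. This reduces the problem to a sum that involves only a
small part of the rows of $T$ and $S$. Then we observe that these rows
can be moved almost independently.

\begin{prop}\label{inv.prop}
For any integers $C,K\geq1$, the following holds for all sufficiently
large $n$. Assume that $n\leq n_i\leq Cn$ for all $i$, and let $T$ be a
random invertible tensor. Let $\Lambda_1,\Lambda_2\in\End(U)$,
$\Lambda_1',\Lambda_2'\in\End(V)$ be operators, not all scalar, and let
$$
f=\sum_{\alpha=1,2}\bigl(\tr(\Lambda_\alpha a_\alpha)+
\tr(\Lambda'_\alpha b_\alpha)\bigr).
$$
Then $|\E\,\psi(f)|\leq q^{-Kn^2}$.
\end{prop}

\begin{proof}
By the symmetries noted after \eqref{ab}, we may assume that $\Lambda_1$
is not scalar. Let $k=2800K$ and $m=\lfloor n/2\rfloor$.

\medskip

{\em Step 1: a basis in $U$.} Choose a non-zero vector $e_0$ that is not
an eigenvector of $\Lambda_1$, and let $e_\bullet=\Lambda_1e_0$. Choose
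$e_1,\dots,e_k$ so that these $k+2$ vectors are linearly independent.
Let $U_0$ be the span of all the vectors $e_i$, $\Lambda_1e_i$,
$\Lambda_2e_i$, $0\leq i\leq k$. Choose a subspace $U_1\supset U_0$ of
codimension $2k$ in $U$, and let
$$
U_2=\{u\in U_1\mid\Lambda_1u,\Lambda_2u\in U_1\}.
$$
This has codimension at most $4k$ in $U_1$.

Extend $e_\bullet,e_0,\dots,e_k$ to a basis of $U_0$. Add vectors from
$U_2$ to get a basis of $U_0+U_2$, and call these vectors {\em remote}.
Then extend to a basis of $U_1$, and finally add $2k$ vectors $e_{i'}$,
$e_{i''}$, $1\leq i\leq k$, to get a basis of $U$. Let $I$ be the set of
indices of the basis vectors that are not remote. We have $|I|\leq9k+3$.

Let $\Lambda_3=\id$. For each of the operators
$\Lambda=\Lambda_1,\Lambda_2,\Lambda_3$, the matrix of $\Lambda$ has the
following properties by construction.
\begin{enumerate}
\item Its columns $0,\dots,k$ and its rows $i'$, $i''$ are supported in
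  $I$.
\item The entries at the intersections of these rows and columns vanish.
\end{enumerate}

\medskip

{\em Step 2: row operations.} Denote by $T_i\in V\otimes B$ and
$S^i\in V^*\otimes B^*$ the slices of $T$ and $S$ in our basis. Write
$(\Lambda T)_i=\sum_j\Lambda_{ij}T_j$ and
$S^{\Lambda e_j}=\sum_i\Lambda_{ij}S^i$, and let
$$
P_\Lambda=\sum_{i,j}\Lambda_{ij}\,T_j\otimes S^i,\qquad P=P_{\id}.
$$
Define bilinear forms $\beta_1$, $\beta_2$ on
$(V\otimes B)\otimes(V^*\otimes B^*)$ by
$$
\beta_\alpha\bigl((v\otimes t)\otimes(\sigma'\otimes s'),\,
(v'\otimes t')\otimes(\sigma\otimes s)\bigr)=
\sigma(v)\sigma'(v')\,\Phi_\alpha(t,s,t',s').
$$
Then \eqref{ab} says that
$\tr(\Lambda_\alpha a_\alpha)=\beta_\alpha(P_{\Lambda_\alpha},P)$. The
terms of $f$ that contain $b_\alpha$ are given by the same forms
evaluated at $(P,P)$, with $\Lambda'_\alpha$ applied to the factor $V$ in
the first argument. Thus for some bilinear form $\beta_3$ independent of
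$T$, we have
\begin{equation}\label{f.beta}
f=\sum_{\alpha=1}^3\beta_\alpha(P_{\Lambda_\alpha},P).
\end{equation}

Fix two disjoint sets of $m$ basis vectors in $V$. Let $X_i$, $Y_i$,
$1\leq i\leq k$, be independent random operators on $V$ supported in the
corresponding off-diagonal $m\times m$ block, so that $Y_iX_j=0$ for all
$i$, $j$. Consider the transformation
\begin{align*}
T_0&\mapsto T_0+\sum_{i=1}^kX_iT_{i'},&
S^{i'}&\mapsto S^{i'}-S^0X_i,\\
T_i&\mapsto T_i+Y_iT_{i''},&
S^{i''}&\mapsto S^{i''}-S^iY_i,
\end{align*}
where $1\leq i\leq k$, and the other slices do not change. On $T$, this
is an invertible row operation, so that it preserves the distribution.
On $S$, it is the induced change of the dual basis.

By (ii), no term of $P_\Lambda$ has both of its factors changed.
Therefore $P_\Lambda$ becomes
$P_\Lambda+\partial_XP_\Lambda+\partial_YP_\Lambda$, where
\begin{align*}
\partial_XP_\Lambda&=\sum_{i=1}^k\bigl(X_iT_{i'}\otimes S^{\Lambda e_0}-
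(\Lambda T)_{i'}\otimes S^0X_i\bigr),\\
\partial_YP_\Lambda&=\sum_{i=1}^k\bigl(Y_iT_{i''}\otimes S^{\Lambda e_i}-
(\Lambda T)_{i''}\otimes S^iY_i\bigr).
\end{align*}
By \eqref{f.beta}, the new value of $f$ is a polynomial of degree at most
$2$ in $(X,Y)$ whose bilinear part is
\begin{equation}\label{h}
h=\sum_{\alpha=1}^3\bigl(
\beta_\alpha(\partial_XP_{\Lambda_\alpha},\partial_YP)+
\beta_\alpha(\partial_YP_{\Lambda_\alpha},\partial_XP)\bigr).
\end{equation}
Lemma~\ref{bias.le}~(iv) and Jensen's inequality then give
\begin{equation}\label{stage1}
|\E\,\psi(f)|^4\leq\E_T\E_{X,Y}\psi(h)\leq
\E_{X,Y}\bigl|\E_T\psi(h)\bigr|.
\end{equation}

\medskip

{\em Step 3: moving the remaining rows.} Fix $X$ and $Y$. By (i), $h$
depends only on the rows $T_{iv}$, $S^{iv}$ with $i\in I$. These rows
form a biorthogonal system in $B$ and $B^*$. The group $\GL(B)$ acts
transitively on such systems and preserves the distribution of $T$, so
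that the system is uniformly distributed.

Choose coordinate subspaces $W_1,W_2\subset W$ and $Z_1,Z_2\subset Z$ of
dimension $m$ spanned by disjoint sets of basis vectors. Let
$B_{ab}=W_a\otimes Z_b$, and let $B^{ab}\subset B^*$ be the span of the
corresponding dual basis vectors. Given a biorthogonal system, let
$$
L_1\subset B_{11},\qquad L_3\subset B_{22}
$$
be the subspaces annihilated by all its rows $S^{iv}$, and let
$$
L_2\subset B^{21},\qquad L_4\subset B^{12}
$$
be the subspaces that annihilate all its rows $T_{iv}$. Each of the four
has codimension at most $|I|n_2\leq(9k+3)Cn$. Now add arbitrary elements
\begin{itemize}
\item of $V\otimes L_1$ to the slices $T_{i'}$, $1\leq i\leq k$,
\item of $V^*\otimes L_2$ to the slices $S^i$, $1\leq i\leq k$,
\item of $V\otimes L_3$ to the slices $T_{i''}$, $1\leq i\leq k$,
\item of $V^*\otimes L_4$ to the slice $S^\bullet$.
\end{itemize}
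Since $B^{21}$ and $B^{12}$ annihilate $B_{11}$ and $B_{22}$, the system
stays biorthogonal, and the spaces $L_1,\dots,L_4$ do not change. Thus
the set of all biorthogonal systems is a disjoint union of affine spaces
obtained in this way.

On each of these affine spaces, $h$ is a polynomial of degree at most
$4$ in the four groups of increments. We mark the increments by dots.
Let $h_0$ be the part of $h$ that has degree $1$ in each group.

Every term of \eqref{h} contains two slices of $S$, and $S^0$ does not
move. Hence the terms that contain $S^0$ contribute nothing to $h_0$.
This removes the second summand in \eqref{h} and the second summand in
$\partial_XP_{\Lambda_\alpha}$. In what remains, $\dot S^\bullet$ can
only come from $S^{\Lambda_\alpha e_0}$. It does not occur there for
$\alpha=3$, and it occurs with coefficient $1$ for $\alpha=1$. The
contribution of $\alpha=2$ vanishes, since $\Phi_2(t,s,-,-)=0$ for
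$t\in B_{11}$, $s\in B^{21}$. Finally, in the terms that contain
$S^iY_i$, the form $\beta_1$ evaluates a covector $\sigma Y_i$ on a
vector $X_jv$, and $Y_iX_j=0$. We are left with
$$
h_0=\sum_{i,j=1}^k\beta_1\bigl(X_j\dot T_{j'}\otimes\dot S^\bullet,\,
Y_i\dot T_{i''}\otimes\dot S^i\bigr).
$$

\medskip

{\em Step 4: the bias of $h_0$.} Let $J$ be the set of $i$ such that both
$X_i$ and $Y_i$ have rank at least $k$. Choose $v_i,v_i'\in V$, $i\in J$,
one after another, so that each of the two families $(X_iv_i)$,
$(Y_iv'_i)$ is linearly independent. Let $(\sigma_i)$, $(\sigma'_i)$ be
covectors dual to the first and to the second family. Substitute
$$
\dot T_{i'}=v_i\otimes t_i,\quad\dot S^i=\sigma_i\otimes s_i,\quad
\dot T_{i''}=v'_i\otimes t'_i,\quad
\dot S^\bullet=\sum_{i\in J}\sigma'_i\otimes s'_i,
$$
with $(t_i,s_i,t_i',s_i')\in L_1\times\dots\times L_4$, and set the
increments with $i\notin J$ to zero. Then $h_0$ becomes
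$\sum_{i\in J}\Phi_1(t_i,s_i,t'_i,s'_i)$.

On $B_{11}\times B^{21}\times B_{22}\times B^{12}$, the form $\Phi_1$ is
the trace of a product of four $m\times m$ matrices. By \eqref{trace} and
Lemma~\ref{bias.le}~(iii), its restriction to $L_1\times\dots\times L_4$
has bias at most
$$
12\,q^{4(9k+3)Cn-m^2/9}\leq q^{-n^2/40}
$$
for large $n$. Thus $\bias(h_0)\leq q^{-|J|n^2/40}$ by
Lemma~\ref{bias.le}~(i),(ii). Applying Lemma~\ref{bias.le}~(iv) on each
affine space, we get $|\E_T\psi(h)|\leq q^{-|J|n^2/640}$.

The events $i\notin J$ are independent, and by \eqref{corank}, each has
probability at most $8q^{-(m-k)^2}\leq q^{-n^2/5}$ for large $n$.
Therefore \eqref{stage1} yields
$$
|\E\,\psi(f)|^4\leq\bigl(q^{-n^2/640}+q^{-n^2/5}\bigr)^k\leq
q^{-kn^2/700}=q^{-4Kn^2},
$$
as required.
\end{proof}

\section{The algorithm.}\label{alg.sec}

\subsection{Average cost.}

Let $x$, $y$ run over the operators on two spaces of dimension at least
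$n$, and write $\sum'$ for the sum over the pairs in which $x$ and $y$
are not both scalar. By Lemma~\ref{cent.le}~(ii), for large $n$ we have
\begin{equation}\label{sum}
\sum\nolimits'q^{-\frac32(\gamma(x)+\gamma(y))}\leq
\bigl(q+2q^{10-n/2}\bigr)^2-q^2\leq6q^{11-n/2}.
\end{equation}

\begin{lemma}\label{inv.cost}
Fix an integer $C\geq1$, let $n$ be sufficiently large, and assume that
$n\leq n_i\leq Cn$. Then for a random invertible $T$, we have
$\E\,w(T,S)\leq1+q^{-n/3}$.
\end{lemma}

\begin{proof}
Fix $x\in\End(U)$, $y\in\End(V)$, not both scalar. The operators
orthogonal to the centralizer of $x$ under the trace pairing form a
space of dimension $\gamma(x)$. Choose in it a subspace $L_x$ of
codimension at most $1$ that contains no non-zero scalars. Choose $L_y$
in the same way. Apply \eqref{fourier} to the vector
$(a_1,a_2,b_1,b_2)$ and the space $L_x^{\oplus2}\oplus L_y^{\oplus2}$,
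and use Proposition~\ref{inv.prop} with $K=2C^2+1$. This gives
$$
\Pr[x\in H_U,\ y\in H_V]\leq q^{4-2\gamma(x)-2\gamma(y)}+q^{-Kn^2}.
$$
There are $q^2$ scalar pairs, and at most $q^{2C^2n^2}$ pairs in all. By
\eqref{sum}, we get $\E\,w\leq1+6q^{13-n/2}+q^{-n^2}$.
\end{proof}

When all the $n_i$ are equal to $n$, say that a companion
$\kappa\otimes\lambda$ of a singular tensor is {\em good} if $\kappa$ and
$\lambda$ both have rank at least $n/30$. The companion of an invertible
tensor is good by definition.

\begin{lemma}\label{good.cost}
Let $n_1=\dots=n_4=n$ be sufficiently large. Then for a random $T$, the
sum of the costs $w(T,S)$ over all good companions $S$ of $T$ has
expectation at most $6$.
\end{lemma}

\begin{proof}
Invertible tensors contribute at most $2$ by Lemma~\ref{inv.cost}.
Every singular companion has $q-1$ factorizations, and it belongs to a
fraction $q^{1-2N}$ of all tensors. Therefore singular tensors
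contribute
\begin{equation}\label{sing.sum}
\frac q{q-1}\,\E_{\kappa,\lambda}\bigl[\mathbf1_{\text{good}}\cdot
\E_T\,w(T,\kappa\otimes\lambda)\bigr],
\end{equation}
where $\kappa\in A^*$, $\lambda\in B^*$ are random, and $T$ is random
subject to $\kappa T=0$, $T\lambda=0$.

Fix $(x,y)\in\End(U)\times\End(V^*)$. If both operators are scalar and
$\kappa\neq0$, then $(x,y)\in H$ only if $x=y$, and there are $q$ such
pairs. Assume that they are not both scalar. The equation
$y\kappa=\kappa x$ holds with probability $q^{-\gamma(x,y)}$. Now fix
good $\kappa$, $\lambda$. The functionals that vanish on all $c\in A$
with $xc=cy$ form a space of dimension $\gamma(x,y)$. Choose in it a
subspace $L$ of codimension at most $1$ that does not contain $\kappa$.
By \eqref{fourier} for $L^{\oplus2}$ and Proposition~\ref{sing.prop} with
$K=3$, the equations $xc_j=c_jy$, $j=2,3$, hold with probability at most
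$q^{2-2\gamma(x,y)}+q^{-3n^2}$. Thus the expectation in \eqref{sing.sum}
is at most
$$
1+q\sum\nolimits'q^{-3\gamma(x,y)}+q^{-n^2}.
$$
By Lemma~\ref{cent.le}~(i) and \eqref{sum}, this is at most $2$ for large
$n$. Then \eqref{sing.sum} is at most $4$.
\end{proof}

\subsection{Degenerate tensors.}

A companion that is not good occurs with probability at least
$q^{-n^2}$, and this is too often to pay for a search through all pairs
$(g_1,g_2)$. However, when all the $n_i$ are equal, there are three ways
to divide the four factors into two pairs. Each gives a square matrix
called a {\em flattening} of $T$, and everything above applies to each of
them. Say that a flattening is {\em degenerate} if it has a companion
that is not good.

\begin{lemma}\label{deg.le}
For $n\geq4$, the probability that all three flattenings of a random
tensor $T\in(\F_q^n)^{\otimes4}$ are degenerate is at most $q^{-2n^2}$.
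\end{lemma}

\begin{proof}
If this happens, then for each $i=1,2,3$, there is a non-zero bilinear
form $\kappa_i$ of rank less than $n/30$ on one of the two pairs of the
$i$-th flattening whose contraction with $T$ vanishes. There are $8$
choices of the three pairs. A matrix of rank at most $r$ is a product of
an $n\times r$ and an $r\times n$ matrix, so that there are at most
$q^{n^2/15}$ choices of each $\kappa_i$.

Fix these choices. In the dual of the $l$-th factor, let $E_l$ be the sum
of the row or column spaces of those $\kappa_i$ that involve this
factor, and choose a complement $E'_l$. We have $\dim E_l'\geq9n/10$. If
$l$, $l'$ are the two factors not involved in $\kappa_i$, then $T$ is
annihilated by $\kappa_i\otimes E'_l\otimes E'_{l'}$. These three spaces
lie in different summands of $\bigotimes_l(E_l\oplus E'_l)$, so that
their sum has dimension at least $3(9n/10)^2$. Thus the probability is at
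most
$$
8\,q^{n^2/5}\,q^{-2.43\,n^2}\leq q^{-2n^2}.
$$
This proves the claim.
\end{proof}

\subsection{Main results.}

\begin{theorem}\label{main.thm}
There exist a constant $n_0$ and a deterministic algorithm with the
following properties. Given any two tensors
$T,T'\in(\F_q^n)^{\otimes4}$ over any finite field, it decides whether
they are isomorphic, and if they are, finds an isomorphism. Its running
time is at most $\tau(T)$ times a polynomial in $n$ and $\log q$, where
$\tau(T)$ does not depend on $T'$. For $n\geq n_0$, the average of
$\tau(T)$ over all $T$ is at most $28$.
\end{theorem}

\begin{proof}
For $i=1,2,3$, let $\nu_i$ be the number of companions of the $i$-th
flattening of $T$. List all these companions and compute their costs.
Choose $i$ and a companion $S$ of the $i$-th flattening for which the
product $\mu=\nu_i\,w(T,S)$ is the smallest.

If $\mu>q^{2n^2}$, go through all invertible pairs $(g_1,g_2)$, and for
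each of them, look for $(g_3,g_4)$ as at the end of the proof of
Lemma~\ref{match.le}.

Otherwise, compare the ranks of the $i$-th flattenings of $T$ and $T'$.
If they differ, the tensors are not isomorphic. If they agree, then the
$i$-th flattening of $T'$ also has $\nu_i$ companions $S'$. Apply
Lemma~\ref{match.le} to each of them. Any isomorphism takes $S$ to some
$S'$, so that we find an isomorphism if there is one.

The algorithm is thus always correct, and its running time is as
claimed, with
$$
\tau(T)=\nu_1+\nu_2+\nu_3+\min(\mu,q^{2n^2}).
$$
By \eqref{nu}, the first three terms have total average at most $9$. If
the $i$-th flattening is not degenerate, then all its $\nu_i$ companions
are good, and $\mu$ is at most the sum of their costs. By
Lemma~\ref{good.cost}, the tensors that have a non-degenerate flattening
contribute at most $3\cdot6$ to the average of the last term. By
Lemma~\ref{deg.le}, the other tensors contribute at most $1$.
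\end{proof}

\begin{corr}
For every $k\geq1$, there is a deterministic polynomial-time algorithm
that never gives a wrong answer and has the following property. For all
$q$ and $n\geq n_0$, and for a fraction at least $1-n^{-k}$ of the
tensors $T\in(\F_q^n)^{\otimes4}$, it decides for every $T'$ whether $T$
and $T'$ are isomorphic, and finds an isomorphism if there is one.
\end{corr}

\begin{proof}
By Markov's inequality, $\tau(T)\leq28n^k$ for this fraction of the
tensors. Run the algorithm of Theorem~\ref{main.thm} for the
corresponding time, and give up if it has not stopped.
\end{proof}

This settles \cite[Problem 1.7]{LLQTW}. For other formats, we have the
following.

\begin{theorem}\label{format.thm}
Fix an integer $C\geq1$. There is a deterministic polynomial-time
algorithm that never gives a wrong answer and has the following
property. Let $n$ be sufficiently large, let $n\leq n_i\leq Cn$, and
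assume that $n_1n_2=n_3n_4$. Then for every $q$, and for a fraction at
least
$$
(1-q^{-n/3})\prod_{i\geq1}(1-q^{-i})>\frac14
$$
of the tensors $T\in\F_q^{n_1}\otimes\dots\otimes\F_q^{n_4}$, it decides
for every $T'$ whether $T$ and $T'$ are isomorphic, and finds an
isomorphism if there is one.
\end{theorem}

\begin{proof}
The tensor $T$ is invertible with probability at least
$\prod_{i\geq1}(1-q^{-i})$. Since the cost is a positive integer,
Lemma~\ref{inv.cost} shows that it is equal to $1$ for a fraction at
least $1-q^{-n/3}$ of the invertible tensors. The algorithm checks both
conditions and gives up if one of them fails. Otherwise, it reports
non-isomorphism if $T'$ is singular, and applies Lemma~\ref{match.le} to
the unique companions of $T$ and $T'$ if $T'$ is invertible.
\end{proof}

\begin{thebibliography}{LLQTW}

\bibitem[BES]{BES} L. Babai, P. Erd\H{o}s, and S. M. Selkow, {\em Random
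  graph isomorphism}, SIAM J. Comput. {\bf 9} (1980).

\bibitem[BK]{BK} L. Babai and L. Ku\v{c}era, {\em Canonical labelling of
  graphs in linear average time}, FOCS 1979.

\bibitem[BFV]{BFV} C. Bouillaguet, P.-A. Fouque, and A. V\'eber, {\em
  Graph-theoretic algorithms for the ``isomorphism of polynomials''
  problem}, EUROCRYPT 2013.

\bibitem[BL]{BL} P. A. Brooksbank and E. M. Luks, {\em Testing
  isomorphism of modules}, J. Algebra {\bf 320} (2008).

\bibitem[CIK]{CIK} A. Chistov, G. Ivanyos, and M. Karpinski, {\em
  Polynomial time algorithms for modules over finite dimensional
  algebras}, ISSAC 1997.

\bibitem[CEMQ]{CEMQ} J. Chizewer, S. Everett, D. Mithal, and Y. Qiao,
  {\em Random tensor isomorphism under orthogonal and unitary actions},
  arXiv:2603.27128.

\bibitem[D]{Do} I. Dolgachev, {\em Dual homogeneous forms and varieties
  of power sums}, Milan J. Math. {\bf 72} (2004).

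\bibitem[GW]{GW} W. T. Gowers and J. Wolf, {\em Linear forms and
  higher-degree uniformity for functions on $\F_p^n$}, Geom. Funct. Anal.
  {\bf 21} (2011).

\bibitem[GQ]{GQ} J. A. Grochow and Y. Qiao, {\em On the complexity of
  isomorphism problems for tensors, groups, and polynomials I: Tensor
  Isomorphism-completeness}, SIAM J. Comput. {\bf 52} (2023).

\bibitem[JQSY]{JQSY} Z. Ji, Y. Qiao, F. Song, and A. Yun, {\em General
  linear group action on tensors: a candidate for post-quantum
  cryptography}, TCC 2019.

\bibitem[LLQTW]{LLQTW} T. Li, Y. Li, Y. Qiao, D. Tao, and Y. Wang, {\em On
  the average-case complexity landscape for Tensor-Isomorphism-complete
  problems over finite fields}, arXiv:2604.00591.

\bibitem[LQ]{LQ} Y. Li and Y. Qiao, {\em Linear algebraic analogues of
  the graph isomorphism problem and the Erd\H{o}s--R\'enyi model}, FOCS
  2017.

\bibitem[L]{Lo} S. Lovett, {\em The analytic rank of tensors and its
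  applications}, Discrete Analysis (2019).

\bibitem[T]{Gr} {\em Testing isomorphism of finite groups in time
  polynomial in the group order}, arXiv:2612.33273.

\end{thebibliography}

\end{document}
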